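\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Fact}[Def]{Fact}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem*{Claim*}{Claim}
\newtheorem{Question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Pfin}{\mathcal{P}(\omega)/\mathsf{fin}}

\title{Borel subsets of the Hilbert cube and finite level reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function has level $\beta$ if preimages of $\bS^0_\beta$ sets under it are $\bS^0_\beta$. Motto Ros, Schlicht and Selivanov showed that reducibility by functions of level $\omega$ semi-well-orders the Borel subsets of every quasi-Polish space, and that level $3$ suffices for countable-dimensional Polish spaces. This left open whether some finite level always suffices. We prove that it does not. On the Hilbert cube, every analytic quasi-order embeds into all finite level hierarchies at once. More generally, level $\omega$ is needed on every quasi-Polish space that contains a strongly infinite-dimensional compactum. Compactness cannot be omitted: we construct a strongly infinite-dimensional Polish space on which level $3$ suffices. Finally, we show that level $2$ reducibility on the real line is ill-founded and has antichains of size continuum.
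\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A function between topological spaces has \emph{level} $\beta$ if preimages of $\bS^0_\beta$ sets under it are again $\bS^0_\beta$. For subsets $A$ and $B$ of a space $X$, write $A\leq_\beta B$ if $A=f^{-1}(B)$ for some $f\colon X\to X$ of level $\beta$. Thus $\leq_1$ is Wadge reducibility, and the relations grow with $\beta$. Each of them \emph{semi-well-orders} the Borel subsets of the Baire space: it is well-founded, and any two sets satisfy $A\leq_\beta B$ or $X\setminus B\leq_\beta A$. In particular, antichains have at most two elements.

For $\leq_1$, this picture depends on dimension zero. Ikegami, Schlicht and Tanaka \cite{IST} embedded $\Pfin$ into the Wadge quasi-order of the real line. Infinite antichains also exist in all metric spaces of positive dimension \cite{Sch} and in the Scott domain \cite{DV}. Motto Ros, Schlicht and Selivanov \cite{MSS} posed the problem of finding the least ordinal $\alpha_X$ such that $\leq_\beta$ semi-well-orders the Borel subsets of $X$ whenever $\alpha_X\leq\beta<\omega_1$. They proved that $\alpha_X\leq\omega$ for all quasi-Polish spaces, that $\alpha_X\leq3$ for countable-dimensional Polish spaces, and that $\alpha_X=3$ for Euclidean spaces. Their work leaves open the value for the Hilbert cube, and indeed whether $\alpha_X>3$ ever occurs. Finite level \emph{isomorphism} of infinite-dimensional spaces has since been studied by Kihara and Pauly \cite{KP}, but we know of no progress on the reducibility problem.

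We show that the bound $\omega$ is attained. The following are the main results, in the order in which they are proved. The first applies to the Hilbert cube, to $\RR^\omega$ and to all infinite-dimensional separable Banach spaces.

\begin{Thm} (Theorem \ref{universal})
Let $X$ be a Polish space that contains a copy of the Hilbert cube. For every analytic quasi-order $\preceq$ on a standard Borel space $W$, there are Borel sets $B_w\subseteq X$ such that
$$w\preceq w'\iff B_w\leq_n B_{w'}$$
for all $w,w'\in W$ and $1\leq n<\omega$.
\end{Thm}

A weaker assumption is enough to compute $\alpha_X$. It also covers the Scott domain.

\begin{Thm} (Theorem \ref{compacta})
If a quasi-Polish space $X$ contains a strongly infinite-dimensional compactum, then $\Pfin$ embeds into $\leq_n$ on its Borel subsets for $3\leq n<\omega$. Hence $\alpha_X=\omega$.
\end{Thm}

The plan of the proofs comes from \cite[Lemmas 3.2 and 3.3]{IST}. There, a countable structure is coded by a set of reals. The intermediate value theorem forces every reduction between two such sets to induce an embedding of the structures, and conversely these embeddings induce reductions. A function of finite level may first cut its domain into countably many pieces, which destroys the connectedness of an interval. We therefore use the infinite-dimensional form of the intermediate value theorem, the fixed point property of the Hilbert cube, and spend a separate infinite set of coordinates on each piece. This shows that a reduction must keep infinitely many points of any fibre together. A diagonal argument then makes it induce an embedding of graphs on these points.

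One might now expect that $\alpha_X$ is finite only if $X$ is countable-dimensional. This is false.

\begin{Thm} (Theorem \ref{low})
There is a strongly infinite-dimensional Polish space $X$ with $\alpha_X\leq3$.
\end{Thm}

Lastly, we return to the real line. It is shown in \cite{MSS} that $\leq_2$ is not semi-linear there, while the infinite antichains found in that paper live in the plane.

\begin{Thm} (Theorem \ref{line})
$(\mathcal{P}(\omega),\subseteq)$ embeds into $\leq_2$ on the Borel subsets of $\RR$.
\end{Thm}

Section 2 fixes the notation. Section 3 contains the fixed point argument, from which the two embedding theorems are derived in Section 4. The exceptional space is built in Section 5 and the real line is treated in Section 6. Section 7 lists some remaining problems.

\section{Notation}

Our reference for descriptive set theory is \cite{Kec}, and for dimension theory \cite{Eng}.

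\subsection{Spaces}
Let $Q=[0,1]^\omega$ be the Hilbert cube. A \emph{compactum} is a compact metrizable space. For a compactum $Z$, let $\mathcal{K}(Z)$ be its space of compact subsets with the Vietoris topology. Countable intersection is a Borel operation on $\mathcal{K}(Z)$, and a point can be selected from each nonempty compact set in a Borel way. The section map of a Borel set with compact sections is Borel \cite[28.8]{Kec}. When speaking of Borel dependence, we represent open sets by their complements. Sections are denoted by subscripts.

A \emph{partition} between disjoint closed sets $A$ and $B$ is the complement of a union of two disjoint open sets that contain $A$ and $B$, respectively. A separable metrizable space is \emph{strongly infinite-dimensional} if it has a sequence of pairs $(A_j,B_j)$ of disjoint closed sets such that $\bigcap_jL_j\neq\emptyset$ whenever each $L_j$ is a partition between $A_j$ and $B_j$. The opposite faces witness this for $Q$. Such a space is not \emph{countable-dimensional}, that is, not a countable union of zero-dimensional sets.

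The \emph{quasi-Polish} spaces \cite{dB} include the Polish spaces and the Scott domain, which contains a copy of $Q$. In these spaces, $\bS^0_2$ is the class of countable unions of differences of open sets. We need only that their Polish subspaces are $\bP^0_2$ and inherit the usual Borel hierarchy.

\subsection{Functions}
A partial function is \emph{$\xi$-piecewise continuous} if its domain is a countable union of $\bP^0_\xi$ subsets of the ambient space, on each of which it is continuous. The \emph{trace} of $f\colon X\to X$ on $Z\subseteq X$ is its restriction to $Z\cap f^{-1}(Z)$, viewed as a partial function from $Z$ to $Z$.

\subsection{Graphs and quasi-orders}
A \emph{graph} is a set of two-element subsets of $\omega$, called its edges. The graphs form a Cantor space $\mathcal{G}$. Let $\mathcal{T}\subseteq\mathcal{G}$ be the Borel set of \emph{trees}, the connected acyclic graphs with vertex set $\omega$. We write $R\sqsubseteq S$ if there is an injection $\tau\colon\omega\to\omega$ such that $E\in R\iff\tau[E]\in S$ for all two-element sets $E$. By a theorem of Louveau and Rosendal \cite{LR}, every analytic quasi-order is Borel reducible to $(\mathcal{T},\sqsubseteq)$.

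We treat $\Pfin$ as the quasi-order $\subseteq^*$ of inclusion modulo finite sets. An \emph{embedding} of quasi-orders is a map that preserves and reflects the relation.

\section{Keeping points in one fibre}

In this section we show that a piecewise continuous function cannot scatter an infinite-dimensional fibre over a Cantor set. We begin with the known fact that functions of finite level are piecewise continuous (see \cite{PS,MR13}), and derive the version that we need from the following extension of Solecki's dichotomy. Let $P\colon(\omega+1)^\omega\to\omega^\omega$ act in each coordinate by $\omega\mapsto0$ and $m\mapsto m+1$, where $\omega+1$ has the order topology.

\begin{Fact}[Pawlikowski and Sabok \cite{PS}] \label{dichotomy}
Let $f$ be a Borel function from a Borel subset of a Polish space to a Polish space. Then either its domain is a countable union of sets on which $f$ is continuous, or there are topological embeddings $\varphi$ and $\psi$ with $f\circ\varphi=\psi\circ P$.
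\end{Fact}

\begin{Lem} \label{trace}
Let $Z$ be a compactum in a quasi-Polish space $X$ and let $\omega\leq\xi<\omega_1$. If $f\colon X\to X$ has finite level or is $\xi$-piecewise continuous, then its trace on $Z$ is $\xi$-piecewise continuous.
\end{Lem}
\begin{proof}
The second case holds because $Z$ is $\bP^0_2$. So let $f$ have level $n$, where we may assume $n\geq2$. Its trace has level $n$ and is defined on a $\bP^0_n$ subset $D$ of $Z$.

We check that $P$ does not have level $n$. Take $E\subseteq2^\omega$ in $\bS^0_{n+1}\setminus\bS^0_n$. It is built from closed sets $C_k$ and their complements by $n$ alternating countable unions and intersections. Choose a continuous $h\colon2^\omega\to(\omega+1)^\omega$ with $h(t)_k=\omega\iff t\in C_k$. The same operations, applied to the clopen sets $\{u\mid u_k=0\}$, yield a $\bS^0_n$ set whose preimage under $P\circ h$ is $E$.

This rules out the second alternative of Fact \ref{dichotomy} for the trace. Hence $D=\bigcup_iD_i$ with $f$ continuous on each $D_i$. Let $G_i$ be the closure in $Z\times Z$ of the graph of $f{\upharpoonright}D_i$, and let
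$$D_i'=\{z\in D\mid (z,f(z))\in G_i\text{ and }(G_i)_z\text{ has at most one point}\}.$$
The first condition is $\bP^0_n$ and the second is $\bP^0_2$. So $D_i'$ is a $\bP^0_n$ set containing $D_i$. The graph of $f{\upharpoonright}D_i'$ is closed in $D_i'\times Z$ and $Z$ is compact, so $f$ is continuous on $D_i'$.
\end{proof}

The next notion is Holszty\'nski's universality \cite{Hol}, applied to coordinate projections. Spending disjoint sets of coordinates on different tasks is a standard technique of dimension theory \cite{RSW}. Related arguments were used by Miller \cite{Mil} for continuous degrees and by Zapletal \cite{Zap} in forcing.

\begin{Def}
For $J\subseteq\omega$ and a continuous $h\colon Q\to Q$, let
$$\Fix_J(h)=\{x\in Q\mid h(x)_j=x_j\text{ for all }j\in J\}.$$
A compact set $K\subseteq Q$ is \emph{$J$-essential} if it meets $\Fix_J(h)$ for every such $h$.
\end{Def}

Essential sets are nonempty, and $Q$ is $\omega$-essential by its fixed point property.

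\begin{Lem} \label{essential}
Let $K\subseteq Q$ be compact.
\begin{enumerate}
\item[(a)] If $K$ is $J$-essential, $J',I_0,I_1,\dots$ are pairwise disjoint subsets of $J$ and $h_0,h_1,\dots$ are continuous, then $K\cap\bigcap_k\Fix_{I_k}(h_k)$ is $J'$-essential. In particular, $\{x\in K\mid x_j=t\}$ is $J'$-essential for all $j\in J\setminus J'$ and $t\in[0,1]$.
\item[(b)] If $K$ is $J$-essential and is the union of two disjoint compact sets, then one of them is $J$-essential.
\item[(c)] The $J$-essential sets form a closed subset of $\mathcal{K}(Q)$. In particular, they are closed under decreasing intersections.
\item[(d)] The set of $h$ with $K\cap\Fix_J(h)=\emptyset$ is open in the uniform topology.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), given $h$, apply the definition to a map that agrees with $h$ in the coordinates in $J'$ and with $h_k$ in those in $I_k$. For (b), counterexamples on the two parts can be combined by Tietze's theorem. Part (c) holds because meeting a fixed closed set is a closed condition. For (d), the continuous function $\sum_{j\in J}2^{-j}|h(x)_j-x_j|$ is bounded away from $0$ on $K$.
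\end{proof}

Given an infinite set $J\subseteq\omega$, fix infinite sets $J_s$ and elements $j_s\in J_s$ for $s\in\omega^{<\omega}$ such that $J_\emptyset=J$ and the sets $J_{s^\frown m}$, for $m\in\omega$, are pairwise disjoint subsets of $J_s\setminus\{j_s\}$. The next lemma deals with a single piece of a function.

\begin{Lem} \label{step}
Suppose that $K$ is $J_s$-essential and that $V^0_k,V^1_k$ are disjoint open subsets of $Q$ for each $k\in\omega$. Then there are $m\in\omega$ and a $J_{s^\frown m}$-essential set $K'\subseteq K$ such that any two points of $K'\cap\bigcap_k(V^0_k\cup V^1_k)$ belong to the same sets $V^\epsilon_k$. Moreover, $m$ and $K'$ can be chosen as Borel functions of the data.
\end{Lem}
\begin{proof}
Let $F_k=K\setminus(V^0_k\cup V^1_k)$ and $I_k=J_{s^\frown(k+1)}$. If some $F_k$ is $I_k$-essential, take the least such $k$ and let $K'=F_k$ and $m=k+1$. The condition on pairs of points then holds vacuously.

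Otherwise, let $h_k$ be the first member of a fixed dense sequence of continuous maps with $F_k\cap\Fix_{I_k}(h_k)=\emptyset$. It exists by Lemma \ref{essential}(d). By (a), the set
$$L_0=K\cap\bigcap_k\Fix_{I_k}(h_k)$$
is $J_{s^\frown0}$-essential, and it is contained in every $V^0_k\cup V^1_k$. Suppose that a $J_{s^\frown0}$-essential set $L_k\subseteq L_0$ is given. It is the disjoint union of the compact sets $L_k\setminus V^0_k$ and $L_k\setminus V^1_k$. Using (b), let $L_{k+1}$ be the first of these that is $J_{s^\frown0}$-essential. By (c), we can take $K'=\bigcap_kL_k$ and $m=0$.

Each choice was that of the least integer satisfying a Borel condition, and all sets were formed by intersections. Hence the construction is Borel.
\end{proof}

\begin{Def}
Let $Y$ be a Cantor space. A compact set $Z\subseteq Y\times Q$ is \emph{thick} if there is an infinite $J$ such that $Z_y$ is $J$-essential for all $y\in Y$. We write $\pi\colon Z\to Y$ for the projection.
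\end{Def}

Fix a thick set $Z$ and a countable ordinal $\xi\geq\omega$. We code functions on $Z$ as follows. Let $U\subseteq2^\omega\times Z$ be a universal $\bP^0_\xi$ set and let
$$\mathcal{C}=(\mathcal{K}(Z\times Z)\times2^\omega)^\omega.$$
Given $c=\langle(G_i,d_i)\mid i\in\omega\rangle\in\mathcal{C}$ and $z\in Z$, take the least $i$ such that $z\in U_{d_i}$ and $(G_i)_z$ is a singleton, and let $f_c(z)$ be the element of this singleton. If there is no such $i$, then $f_c(z)$ is undefined. The partial function $(c,z)\mapsto f_c(z)$ is Borel and has a Borel domain. Every $\xi$-piecewise continuous partial function from $Z$ to $Z$ equals some $f_c$: let the $U_{d_i}$ be its pieces and the $G_i$ the closures of the corresponding parts of its graph.

\begin{Lem} \label{together}
There are Borel functions $x_v\colon\mathcal{C}\times Y\to Q$ for $v\in\omega$ with the following properties for all $c$ and $y$.
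\begin{enumerate}
\item[(a)] The points $x_v(c,y)$ are distinct elements of $Z_y$.
\item[(b)] The values $f_c(y,x_v(c,y))$ are either all undefined, or all defined with the same image under $\pi$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\langle O^0_k\mid k\in\omega\rangle$ list the clopen subsets of $Y$ and let $O^1_k=Y\setminus O^0_k$. Given $c$ and $y$, define for $\epsilon\in\{0,1\}$
\begin{align*}
C^\epsilon_{i,k}&=\{x\in Q\mid \exists z'\ \big(((y,x),z')\in G_i\text{ and }\pi(z')\in O^\epsilon_k\big)\},\\
V^\epsilon_{i,k}&=\{x\in Q\mid \mathrm{dist}(x,C^\epsilon_{i,k})<\mathrm{dist}(x,C^{1-\epsilon}_{i,k})\},
\end{align*}
where $\mathrm{dist}(x,\emptyset)=\infty$. The sets $C^\epsilon_{i,k}$ are compact, the sets $V^0_{i,k}$ and $V^1_{i,k}$ are open and disjoint, and all of them depend on $(c,y)$ in a Borel way. Moreover,
\begin{equation} \label{sides}
\text{if }(G_i)_{(y,x)}=\{z'\}\text{ and }\pi(z')\in O^\epsilon_k,\text{ then }x\in C^\epsilon_{i,k}\setminus C^{1-\epsilon}_{i,k}\subseteq V^\epsilon_{i,k}.
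\end{equation}

We now define sets $K_t$ for $t\in2^{<\omega}$, each with an index $s$ for which it is $J_s$-essential. Start with $K_\emptyset=Z_y$ and $s=\emptyset$. Suppose that $t$ has length $i$ and $K_t$ has index $s$. For $\epsilon\in\{0,1\}$, the set $\{x\in K_t\mid x_{j_s}=\epsilon\}$ is $J_{s^\frown0}$-essential by Lemma \ref{essential}(a). Apply Lemma \ref{step} to this set and the pairs $(V^0_{i,k},V^1_{i,k})$, $k\in\omega$, to obtain $K_{t^\frown\epsilon}$ and its index. Note that $K_{t^\frown0}$ and $K_{t^\frown1}$ are disjoint.

For $w\in2^\omega$, select a point $\iota(w)\in\bigcap_iK_{w\upharpoonright i}$ as a Borel function of $(c,y,w)$. Then $\iota$ is injective for each $(c,y)$. Let $\chi(w)=\pi(f_c(y,\iota(w)))$, where ``undefined'' counts as one additional value.

\begin{Claim*}
For each $(c,y)$, the function $\chi$ takes only countably many values.
\end{Claim*}
\begin{proof}
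Suppose that $w$ and $w'$ agree in their first $i+1$ entries, and that the definition of $f_c$ uses the index $i$ at both $(y,\iota(w))$ and $(y,\iota(w'))$. By \eqref{sides} and the choice of $K_{w\upharpoonright(i+1)}$, no clopen set separates $\chi(w)$ from $\chi(w')$. So the index $i$ contributes at most $2^{i+1}$ values.
\end{proof}

Let $\mu$ be the coin-tossing measure on $2^\omega$. Recall that a Borel set all of whose sections have positive $\mu$-measure has a Borel uniformization \cite[18.7]{Kec}. The set of $(c,y,w)$ with $\mu(\chi^{-1}(\chi(w)))>0$ is Borel \cite[17.25]{Kec}, and its sections are conull by the claim. Let $w_0(c,y)$ uniformize it. By the same theorem, we can recursively choose Borel functions $w_v(c,y)$ with values in $\chi^{-1}(\chi(w_0))\setminus\{w_0,\dots,w_{v-1}\}$. The points $x_v=\iota(w_v)$ are as required.
\end{proof}

\section{Embedding quasi-orders into the finite level hierarchies}

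We now code trees by Borel sets in such a way that reductions induce embeddings. We work with the Cantor space
$$Y=\mathcal{G}\times(\omega+1)^\omega\times2^\omega,$$
a thick set $Z\subseteq Y\times Q$ and a countable $\xi\geq\omega$. Points of $Z$ are written as $z=(R,r,p,x)$, and we let $\rho(z)=R$. The coordinate $p$ will name a potential reduction, and $r$ will serve to rename vertices.

Fix a Borel surjection $p\mapsto(R_p,c_p)$ from $2^\omega$ onto $\mathcal{T}\times\mathcal{C}$. Using Lemma \ref{together}, let
$$f_p=f_{c_p},\qquad y_p=(R_p,\mathrm{id}_\omega,p),\qquad x_v(p)=x_v(c_p,y_p),\qquad z_v(p)=(y_p,x_v(p)).$$
The \emph{label} of $z=(R,r,p,x)\in Z$ is $\lambda(z)=r(v)$ if $r$ is an injection from $\omega$ to $\omega$ and $x=x_v(p)$. All other points have no label. Thus $z_v(p)$ has label $v$.

The effect of $f_p$ on these points is recorded by the partial function $\tau_p$ on $\omega$ and the graph $S_p$ given by
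$$\tau_p(v)=\lambda(f_p(z_v(p))),\qquad S_p=\rho(f_p(z_0(p))).$$
We let $S_p$ be empty if $f_p(z_0(p))$ is undefined. Call an edge of $R_p$ \emph{matched} if it equals $\tau_p^{-1}(E)$ for some $E\in S_p$. With respect to a fixed enumeration of all two-element sets, let $e(p)$ be the first unmatched edge of $R_p$ if there is one, and the first edge of $R_p$ otherwise.

\begin{Def}
Let $A$ be the set of all labelled points $z=(R,r,p,x)\in Z$ such that
$$\lambda(z)\in r[e(p)]\quad\text{and}\quad r[e(p)]\in R.$$
For $\mathcal{S}\subseteq\mathcal{T}$ let $A_{\mathcal{S}}=A\cap\rho^{-1}(\mathcal{S})$, and write $A_R$ for $A_{\{R\}}$.
\end{Def}

There is no circularity, since $\lambda$, $\tau_p$ and $S_p$ are defined without reference to $e$. All functions involved are Borel, so $A$ is a Borel set. The next lemma is our counterpart of \cite[Lemma 3.3]{IST}.

\begin{Lem} \label{correspondence}
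Let $R\in\mathcal{T}$.
\begin{enumerate}
\item Suppose that $\mathcal{S}\subseteq\mathcal{T}$ and that $f$ is a $\xi$-piecewise continuous partial function from $Z$ to $Z$ with $A_R=\rho^{-1}(R)\cap f^{-1}(A_{\mathcal{S}})$. Then $R\sqsubseteq S$ for some $S\in\mathcal{S}$.
\item Suppose that $Z=Y\times Q$ and $R\sqsubseteq S\in\mathcal{T}$. Then there is a continuous $\phi\colon\rho^{-1}(R)\to Z$ with $A_R=\phi^{-1}(A_S)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), choose $p$ with $R_p=R$ and $f_p=f$, and write $z_v=z_v(p)$ and $\tau=\tau_p$. Since $e(p)\in R$, we have
\begin{equation} \label{edge}
v\in e(p)\iff z_v\in A_R\iff f(z_v)\text{ is defined and lies in }A_{\mathcal{S}}.
\end{equation}
In particular, some $f(z_v)$ is defined and lies in $A_{\mathcal{S}}$. By Lemma \ref{together}, all $f(z_v)$ are defined and have the same projection $(S,r,q)\in Y$. As one of them lies in $A_{\mathcal{S}}$, we see that $S=S_p$ belongs to $\mathcal{S}$, that $r$ is an injection into $\omega$, and that $E=r[e(q)]$ is an edge of $S$. Therefore $f(z_v)\in A_{\mathcal{S}}$ holds exactly if $f(z_v)$ has a label in $E$. By \eqref{edge}, this means that $e(p)=\tau^{-1}(E)$. So $e(p)$ is matched, and by its definition every edge of $R$ is matched.

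It remains to see that $\tau$ embeds $R$ into $S$. It is total because every vertex lies on an edge. If $\tau(u)=\tau(v)$ with $u\neq v$, then every edge that contains one of $u,v$ contains both. This is impossible in an infinite connected graph, so $\tau$ is injective. It follows that $\tau$ sends edges to edges. If distinct vertices $u$ and $v$ are not adjacent in $R$, they are joined by a path of length at least two. The same then holds for $\tau(u)$ and $\tau(v)$, which are not adjacent because $S$ is acyclic.

For (2), let $\tau$ witness $R\sqsubseteq S$. Setting $\tau(\omega)=\omega$ extends it to a continuous injection on $\omega+1$. Define
$$\phi(R,r,p,x)=(S,\tau\circ r,p,x).$$
Then $z$ is labelled if and only if $\phi(z)$ is, and in this case $\lambda(\phi(z))=\tau(\lambda(z))$. Moreover, $r[e(p)]\in R$ if and only if $(\tau\circ r)[e(p)]\in S$. Hence $A_R=\phi^{-1}(A_S)$.
\end{proof}

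We can now prove the first main result. It also excludes piecewise continuous reductions with pieces of any prescribed Borel rank.

\begin{Thm} \label{universal}
Let $X$ be a Polish space that contains a copy of $Q$, let $\omega\leq\xi<\omega_1$, and let $\preceq$ be an analytic quasi-order on a standard Borel space $W$. Then there is a Borel set $B\subseteq W\times X$ such that the following are equivalent for all $w,w'\in W$.
\begin{enumerate}
\item[(a)] $w\preceq w'$.
\item[(b)] $B_w\leq_1B_{w'}$.
\item[(c)] $B_w\leq_nB_{w'}$ for some $n<\omega$.
\item[(d)] $B_w=f^{-1}(B_{w'})$ for some $\xi$-piecewise continuous $f\colon X\to X$.
\end{enumerate}
\end{Thm}
\begin{proof}
By the theorem of Louveau and Rosendal, we may assume that $(W,\preceq)=(\mathcal{T},\sqsubseteq)$. We use the thick set $Z=Y\times Q$. Identify the given cube in $X$ with $Q\times[0,1]$, and identify $Z$ with a subset of $Q\times\{0\}$. Let $B=\{(R,z)\in\mathcal{T}\times A\mid\rho(z)=R\}$, so that $B_R=A_R$.

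Suppose that $R\sqsubseteq S$ and take $\phi$ as in Lemma \ref{correspondence}(2). By Tietze's theorem, its $Q$-coordinate extends to a continuous map $\bar\phi\colon X\to Q$. Define
$$f(z)=\big(\bar\phi(z),\ \min\{1,\mathrm{dist}(z,\rho^{-1}(R))\}\big).$$
This continuous function extends $\phi$ and sends all other points outside $Z$. Thus (a) implies (b). Clearly (b) implies both (c) and (d). Each of these implies (a), by Lemma \ref{trace} and by Lemma \ref{correspondence}(1) applied to the trace of the reduction on $Z$.
\end{proof}

In a general compactum, there need not be useful maps between different fibres. We then use restrictions of the identity as reductions.

\begin{Thm} \label{compacta}
Suppose that a quasi-Polish space $X$ contains a strongly infinite-dimensional compactum. Then there are Borel sets $B_a\subseteq X$ for $a\subseteq\omega$ such that
$$a\subseteq^*a'\iff B_a\leq_nB_{a'}$$
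for all $3\leq n<\omega$. Hence $\alpha_X=\omega$.
\end{Thm}
\begin{proof}
Let $K$ be such a compactum. Embed it into $Q$ so that the coordinate $2j$ takes the values $0$ and $1$ on the two members of the $j$-th witnessing pair. If $h\colon Q\to(0,1)^\omega$ is continuous, then $\{x\in K\mid x_{2j}=h(x)_{2j}\}$ is a partition between these two sets. So $K$ meets $\Fix_J(h)$, where $J$ is the set of even numbers. Such maps $h$ are dense, so $K$ is $J$-essential by Lemma \ref{essential}(d). Identify $Y$ with a subset of $[0,1]$ and let
$$Z=\{(y,x)\in Y\times K\mid x_0=y\}.$$
This set is thick by Lemma \ref{essential}(a). The second projection identifies it with a compact subset of $K$, and hence of $X$. We perform the construction above for this $Z$ and $\xi=\omega$.

For $b\subseteq\omega$, let $T_b$ be the following tree. Take a ray $u_0,u_1,\dots$ and attach three leaves to $u_0$. For each $k$, attach a leaf $l_k$ to $u_{2k+1}$ if $k\in b$, and to $u_{2k+2}$ otherwise. With a fixed enumeration of the vertices, $b\mapsto T_b$ is continuous. An embedding of $T_b$ into $T_{b'}$ fixes $u_0$, the only vertex of degree four. It therefore fixes the ray pointwise, and so $b=b'$. Let
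$$\mathcal{S}(a)=\{T_b\mid b\subseteq^*a\},\qquad B_a=A_{\mathcal{S}(a)}.$$

The set $\rho^{-1}(\mathcal{S}(a))$ is $F_\sigma$ in $Z$ and thus $\bD^0_3$ in $X$. Consider the map that is the identity on this set and takes a constant value outside $A$ elsewhere. It has level $3$, and it reduces $B_a$ to $B_{a'}$ whenever $a\subseteq^*a'$. Conversely, suppose that $B_a\leq_nB_{a'}$. Lemmas \ref{trace} and \ref{correspondence}(1), with $R=T_a$, give $T_a\sqsubseteq T_b$ for some $b\subseteq^*a'$. Hence $a=b\subseteq^*a'$.

Since $\Pfin$ has infinite antichains, $\alpha_X$ is not finite. The bound $\alpha_X\leq\omega$ is proved in \cite{MSS}.
\end{proof}

\section{An infinite-dimensional space with a simple hierarchy}

We next show that Theorem \ref{compacta} fails without compactness. Our example is a version of the totally disconnected, strongly infinite-dimensional spaces of Rubin, Schori and Walsh \cite{RSW} and Pol \cite{Pol}, in which the points are selected by the low basis theorem.

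We use two results about a Borel set $B\subseteq\omega^\omega$. They are usually stated under determinacy hypotheses, which hold in $\mathsf{ZFC}$ for Borel sets. The first is the expansion theorem of Wadge theory (see \cite{CMM}), and the second is the decomposition property for $\leq_2$ \cite{And,MR09}. Let $\Gamma_B=\{E\subseteq\omega^\omega\mid E\leq_1B\}$.

\begin{Fact} \label{wadge}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\omega^\omega\setminus B\notin\Gamma_B$, and that $\bigcup_i(E_i\cap D_i)\in\Gamma_B$ whenever $E_i\in\Gamma_B$ and the $D_i$ are pairwise disjoint $\bD^0_2$ sets covering $\omega^\omega$. Then there is a set $C$ such that $\Gamma_B$ consists exactly of the sets $h^{-1}(C)$ for $\bS^0_2$-measurable $h\colon\omega^\omega\to\omega^\omega$.
\item[(b)] If $B\notin\bD^0_2$ and $B\leq_2\omega^\omega\setminus B$, then $\omega^\omega$ is a countable union of $\bD^0_2$ sets $D_i$ with $B\cap D_i<_2B$.
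\end{enumerate}
\end{Fact}

\begin{Lem} \label{normal}
For every Borel set $B\subseteq\omega^\omega$, there are countably many closed sets $F_j$ covering $\omega^\omega$, sets $C_j$ and $\bS^0_2$-measurable maps $g_j\colon\omega^\omega\to\omega^\omega$ such that
\begin{enumerate}
\item[(a)] $B$ agrees with $g_j^{-1}(C_j)$ on $F_j$, and
\item[(b)] $h^{-1}(C_j)\leq_2B$ for every $\bS^0_2$-measurable $h\colon\omega^\omega\to\omega^\omega$.
\end{enumerate}
\end{Lem}
\begin{proof}
We use induction along $<_2$. If $B$ is $\bD^0_2$, cover the space by nonempty closed sets, each contained in $B$ or disjoint from it, and let $C_j$ be $\omega^\omega$ or $\emptyset$ accordingly.

Next suppose that $B\not\leq_2\omega^\omega\setminus B$. Any union $E$ as in Fact \ref{wadge}(a) satisfies $E\leq_2B$, and hence $\omega^\omega\setminus B\not\leq_1E$. By Wadge's lemma, $E\in\Gamma_B$. So Fact \ref{wadge}(a) applies, and the single closed set $\omega^\omega$ suffices.

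In the remaining case, take sets $D_i$ as in Fact \ref{wadge}(b). Apply the inductive hypothesis to each $B\cap D_i$, and intersect the resulting closed sets with countably many closed sets whose union is $D_i$.
\end{proof}

\begin{Thm} \label{low}
There is a strongly infinite-dimensional Polish space $X$ with $\alpha_X\leq3$.
\end{Thm}
\begin{proof}
Let $M=\{0,1,2\}^{\omega\times\omega}$ and define $\delta\colon M\to Q$ by $\delta(w)_k=\sum_iw(k,i)2^{-i-2}$. Every continuous map from a zero-dimensional separable metrizable space to $Q$ lifts continuously through $\delta$. Indeed, each digit selects one of three subintervals whose relative interiors cover the current interval, so the digits can be chosen successively on clopen sets.

Fix an effective list of basic open subsets of $2^\omega\times Q$. For $y\in2^\omega$, let $L^y$ be the complement of the union of those basic sets whose index $i$ satisfies $y(i)=1$. The set
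$$M_y=\{w\in M\mid(y,\delta(w))\in L^y\}$$
is a $\Pi^0_1(y)$ class, uniformly in $y$, and $H=\{y\mid M_y\neq\emptyset\}$ is closed. By the uniform low basis theorem \cite{JS,BBP}, there are points $\nu(y)\in M_y$ for $y\in H$ such that a single program computes the Turing jump $(y\oplus\nu(y))'$ from $y'$. In particular, $\nu$ is $\bS^0_2$-measurable. Therefore
$$X=\{(y,\delta(\nu(y)))\mid y\in H\}$$
is a $G_\delta$ subset of $2^\omega\times Q$, and so it is Polish.

\begin{Claim*}
$X$ is strongly infinite-dimensional.
\end{Claim*}
\begin{proof}
For each $k$, let $L_k'$ be a partition in $X$ between the sets defined by $x_k\leq\frac13$ and $x_k\geq\frac23$. By \cite[Lemma 1.2.9]{Eng}, there is a partition $L_k$ in $2^\omega\times Q$ between the sets defined by $x_k=0$ and $x_k=1$ such that $L_k\cap X\subseteq L_k'$. Partitions between the opposite faces of $Q$ have a common point, so $L=\bigcap_kL_k$ meets every set $\{y\}\times Q$. Choose $y$ with $L^y=L$. Then $y\in H$ and $(y,\delta(\nu(y)))\in X\cap L\subseteq\bigcap_kL_k'$.
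\end{proof}

Let $N=\{(y,w)\mid(y,\delta(w))\in X\}$. Like every nonempty zero-dimensional Polish space, it can be identified with a retract of $\omega^\omega$. So $(y,w)\mapsto(y,\delta(w))$ extends from $N$ to a continuous map $d\colon\omega^\omega\to X$. Write $u(y)=(y,\nu(y))\in N$ for $y\in H$. The case distinction in the next proof is the one behind the almost totality of continuous degrees \cite{AIMS}.

\begin{Claim*}
For every Borel set $A\subseteq X$, there is a map $f\colon X\to\omega^\omega$ of level $3$ with $A=f^{-1}(B)$, where $B=d^{-1}(A)$.
\end{Claim*}
\begin{proof}
Take $F_j$, $C_j$ and $g_j$ for $B$ as in Lemma \ref{normal}. Choose an irrational $\theta\in(0,1)$ such that, for every $j$ and every basic open set $O$, the set $N\cap g_j^{-1}(O)$ is the intersection of $N$ with a $\Sigma^0_2(\theta)$ subset of $2^\omega\times M$. We cover $X$ by countably many $G_\delta$ sets, on each of which $A$ reduces to $B$ by a map of level $2$. After making these sets disjoint, they are $\bD^0_3$, and the maps combine to one of level $3$.

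The first set consists of all $(y,x)\in X$ with $x_k\notin\mathbb{Q}+\theta$ for every $k$. It is $G_\delta$ and zero-dimensional. By the lifting property, $d$ has a continuous right inverse on it, and this is the required reduction.

For $k\in\omega$ and $q\in\mathbb{Q}$, consider the $G_\delta$ set
$$H_{k,q}=\{y\in H\mid\delta(\nu(y))_k=q+\theta\}.$$
On this set, a single program computes the binary expansion of $\theta$ from $\nu(y)$. Hence a single program computes $(u(y)\oplus\theta)'$ from $y'$. Membership of $u(y)$ in a given $\Sigma^0_2(\theta)$ set is an open condition on $(u(y)\oplus\theta)'$, and open conditions on $y'$ are $\bS^0_2$ conditions on $y$. So $g_j\circ u$ is $\bS^0_2$-measurable on $H_{k,q}$. If $H_{k,q}$ is nonempty, we view it as a retract of $\omega^\omega$. Lemma \ref{normal}(b) then gives a map $\phi\colon H_{k,q}\to\omega^\omega$ of level $2$ with $g_j(u(y))\in C_j\iff\phi(y)\in B$. On the $G_\delta$ set of all $(y,x)\in X$ with $y\in H_{k,q}$ and $u(y)\in F_j$, we obtain
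$$(y,x)\in A\iff u(y)\in B\iff g_j(u(y))\in C_j\iff\phi(y)\in B.$$
As $j$, $k$ and $q$ vary, these sets cover the rest of $X$.
\end{proof}

By the claim, $A\mapsto d^{-1}(A)$ preserves and reflects $\leq_\beta$ on Borel sets for every $\beta\geq3$. It also preserves complements. Since $\leq_\beta$ semi-well-orders the Borel subsets of $\omega^\omega$, the same holds for $X$.
\end{proof}

\section{Functions of level two on the real line}

The real line has no room for a Cantor set of connected fibres, so the construction of Section 4 has no direct analogue there. At level $2$, however, the ordinary intermediate value theorem can still be used, with local Borel ranks in place of the marked intervals of \cite{IST}. By the theorem of Jayne and Rogers \cite{JR}, every function of level $2$ on $\RR$ is continuous on each member of some countable closed cover.

\begin{Thm} \label{line}
There are Borel sets $B_a\subseteq\RR$ for $a\subseteq\omega$ with $a\subseteq b\iff B_a\leq_2B_b$. In particular, $\leq_2$ has infinite descending chains and antichains of size $2^\omega$.
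\end{Thm}
\begin{proof}
For each $k\in\omega$, choose pairwise disjoint Cantor sets, one in each rational subinterval of $(k,k+1)$, and in each of them a set in $\bS^0_{2k+2}\setminus\bP^0_{2k+2}$. The union $C_k$ of these sets is $\bS^0_{2k+2}$, and its intersection with a nondegenerate subinterval of $(k,k+1)$ is never $\bP^0_{2k+2}$. Let $B_a=\bigcup_{k\in a}C_k$. If $a\subseteq b$, a reduction of level $2$ is given by the identity on $\bigcup_{k\in a}(k,k+1)$ and the constant $-1$ elsewhere.

Suppose that $f$ has level $2$ and reduces $B_a$ to $B_b$, but that there is some $k\in a\setminus b$. By the Baire category theorem, $f$ is continuous on a nondegenerate compact interval $I\subseteq(k,k+1)$. It is not constant there, because $I$ meets both $C_k$ and its complement. So $I'=f(I)$ is a nondegenerate compact interval. The function $s(t)=\min\{x\in I\mid f(x)=t\}$ on $I'$ is lower semicontinuous, and hence $\bS^0_2$-measurable. Therefore $B_b\cap I'=s^{-1}(C_k)$ is $\bS^0_{2k+3}$.

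It follows that $I'$ misses $(l,l+1)$ for all $l\in b$ with $l>k$. Since $k\notin b$, the set $B_b\cap I'$ is a union of sets $C_l\cap I'$ with $l<k$, and so it is $\bP^0_{2k+2}$. The same then holds for its continuous preimage $C_k\cap I$, which contradicts the choice of $C_k$.
\end{proof}

\section{Open questions}

Theorems \ref{compacta} and \ref{low} show that both $\alpha_X=\omega$ and $\alpha_X\leq3$ occur among the Polish spaces that are not countable-dimensional. We do not know whether anything lies in between.

\begin{Question}
Is there a Polish space $X$ with $3<\alpha_X<\omega$?
\end{Question}

The sets in Theorem \ref{universal} come from a diagonal argument, and we have not estimated their Borel rank.

\begin{Question}
For a given $n\geq3$, what is the least Borel class that contains an infinite $\leq_n$-antichain of subsets of the Hilbert cube?
\end{Question}

Finally, Lemma \ref{together} has no analogue for spaces that admit a piecewise continuous injection into the Cantor space.

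\begin{Question}
Is $\leq_3$ a well-quasi-order on the Borel subsets of every Polish space that admits a continuous injection into $2^\omega$?
\end{Question}

\end{document}
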